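\documentclass{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\del}{\partial}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\Hit}{Hit}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\SL}{SL}

\title{Polyhedral Dual Spaces of Hitchin Boundary Currents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Reid attached a dual metric space to each geodesic current in the boundary of the $\SL_n\R$ Hitchin component, and proved that it is a polyhedral complex of dimension at most $n-1$ when the current is discrete. We describe the dual space with no discreteness hypothesis. It is the closure of the union of a polyhedral complex, with finitely many orbits of cells, and the $\R$-trees dual to the irrational lamination components of the current. It is itself a polyhedral complex exactly when there are no such components. It follows that the dimension is always at most $n-1$, as Reid expected, and we show that this bound is attained for every $n$.
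\end{abstract}

\tableofcontents

\section{Introduction}
Throughout, $S$ is a closed oriented surface of genus at least $2$ and $\Gamma$ is its fundamental group. A point in Thurston's boundary of Teichm\"uller space can be viewed as a geodesic current without self-intersection \cite{Bon88}, or dually as an action of $\Gamma$ on an $\R$-tree \cite{MS91,Sko96}. The tree is simplicial exactly when the current is discrete.

Reid \cite{Rei25} extended this duality to the Hitchin component $\Hit^n(S)$. For $n\geq 3$ a boundary current can be far from discrete and still have a tame dual space, for instance a flat surface. We show that this is the rule in every rank: the only non-polyhedral behavior is the one already present for $n=2$.

\subsection{Boundary currents and their dual spaces}
Let $\G$ be the space of oriented geodesics in $\tilde S$. A geodesic current is a locally finite $\Gamma$-invariant Borel measure on $\G$. The Hitchin component embeds in the space of projective currents, and Reid showed that currents in its boundary are \emph{tropical rank $n$}. This means that the tropical $(n+1)\times(n+1)$ minors of a potential for the cross ratio are singular. We write $\rk\mu$ for the least $n$ with this property. A tropical rank $n$ current has no \emph{$n$-intersection}: its support does not contain geodesics $(x_1,y_1),\dots,(x_n,y_n)$ with $x_1<\dots<x_n<y_1<\dots<y_n$.

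To every nullhomologous current $\mu$, and in particular to every tropical rank $n$ current, Reid associates a metric space $(X_\mu,d)$ with an isometric action of $\Gamma$. He proves the following \cite[Theorem 2]{Rei25}: for $\mu$ discrete and tropical rank $n$, the space $X_\mu$ is a polyhedral complex, and $\dim X_\mu\leq n-1$. He identifies $X_\mu$ in two non-discrete cases, namely measured laminations and endpoints of cubic differential rays. He expects the dimension bound to hold in general, and asks what $X_\mu$ looks like in general.

Related structure is known in low rank. For punctured surfaces and suitable Fock--Goncharov parameters, Parreau \cite{Par15} found cocompact complexes in $\tilde A_2$ buildings which are part flat surface and part tree. Ouyang and Tamburelli \cite{OT21} showed that Blaschke metrics degenerate to mixtures of flat metrics and laminations. For arbitrary symmetric currents, Burger, Iozzi, Parreau and Pozzetti \cite{BIPP21} gave a decomposition into laminations and pieces of positive systole, and De Rosa and Mart\'inez-Granado \cite{DM22} showed that the corresponding dual space is tree-graded. These decompositions leave open the local structure of the pieces of positive systole, which is our main concern.

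\subsection{The polyhedral structure}
The \textbf{irrational part} $\lambda$ of $\mu$ is the restriction of $\mu$ to the geodesics which cross no geodesic of $\supp\mu$ and are not axes of elements of $\Gamma$. Let $\A_n=\R^n/\R(1,\dots,1)$, with the norm $\max_i u_i-\min_i u_i$.

\begin{theorem}\label{main}
Let $\mu\neq0$ be a tropical rank $n$ current, for example any current in the boundary of $\Hit^n(S)$. Its irrational part $\lambda$ is a measured lamination, and the following hold.
\begin{enumerate}
\item There is a $\Gamma$-invariant subset $P\subset X_\mu$ with an invariant triangulation which has finitely many orbits of simplices, each isometric to a simplex in $\A_n$. Every point of $X_\mu\setminus P$ is dual to a leaf of $\lambda$ or is a limit of such points.
\item If $\lambda=0$, then $X_\mu=P$. It is a contractible polyhedral complex of dimension exactly $\rk\mu-1\leq n-1$, and $d$ is its length metric.
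\item If $\lambda\neq0$, then $X_\mu$ is not homeomorphic to any polyhedral complex.
\end{enumerate}
\end{theorem}

The point dual to a leaf is defined in Section \ref{sec:free}. The distance between the points dual to two nearby leaves of $\lambda$ is the transverse measure between the leaves, so these points make up the usual dual $\R$-trees. Part 3 says that the hypothesis of part 2 cannot be weakened.

A current has positive systole if and only if every geodesic crosses its support, and this is an open condition \cite{BIPP21}. In this case the picture is simplest.

\begin{theorem}\label{filling}
If $\mu$ is tropical rank $n$ and has positive systole, then $\Gamma$ acts freely and properly on $X_\mu$. The quotient is a compact polyhedron homotopy equivalent to $S$, and it is locally isometric to tropical polytopes.
\end{theorem}

Theorem \ref{main} also gives the dimension bound expected by Reid, together with its converse. For finite matrices, the analogous relation between tropical rank and dimension is due to Develin, Santos and Sturmfels \cite{DSS05}; see also \cite{HK10}.

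\begin{theorem}\label{dimension}
For every nonzero nullhomologous current $\mu$, the covering dimension of $(X_\mu,d)$ is $\rk\mu-1\in\{1,2,\dots,\infty\}$.
\end{theorem}

These three theorems are proved in Section \ref{sec:complex}. In Section \ref{sec:examples} we show that the dimension bound is sharp, and that ``finitely many orbits'' cannot be improved to a bound in terms of $n$ and $S$.

\begin{theorem}[Lemmas \ref{sharp} and \ref{unbounded}]\label{examples}
For every $S$ and $n\geq2$ there is a current $\mu$ in the boundary of $\Hit^n(S)$ with $\dim X_\mu=n-1$. For every $S$ and $N$ there is a discrete tropical rank $8$ current $\mu$ such that every invariant polyhedral structure on $X_\mu$ has at least $N$ orbits of cells.
\end{theorem}

\subsection{Outline of the proof}
The first step is a strengthening of the restriction on self-intersection. For measured laminations the first assertion is classical \cite{CB88}.

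\begin{theorem}\label{support}
Let $\mu$ be a current with no $n$-intersection, and fix a hyperbolic metric on $S$. Then $\supp\mu$ is a finite disjoint union of minimal closed invariant sets, and the angles at which geodesics of $\supp\mu$ cross are bounded away from $0$ and $\pi$.
\end{theorem}

The multi-foliation currents of Pozzetti and Shi \cite{PS26} are good non-discrete examples to have in mind.

By Theorem \ref{support}, the geodesics of $\supp\mu$ which meet a ball fall into finitely many bands of parallel geodesics, and each band behaves like a single weighted chord. The part of $X_\mu$ which these bands see is a tropical polytope (Section \ref{sec:polytope}). Next, the rank hypothesis forces each geodesic which does not cross $\supp\mu$ to define a point of $X_\mu$ that separates its two sides (Section \ref{sec:free}). This lets us show that the translates of one polytope cover all of $X_\mu$ except for limit points of the $\R$-trees. Away from the $\R$-trees the translates overlap in only finitely many ways, so they have a common triangulation (Section \ref{sec:complex}).

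\subsection{Future directions}
\begin{itemize}
\item What is the least $n$ for which the number of orbits of cells is not bounded in terms of $S$?
\item Which tropical cones occur as tangent cones of $X_\mu$ for $\mu$ in the boundary of $\Hit^n(S)$?
\end{itemize}

\section{Lower submeasures and tropical rank}
We recall the definitions from \cite[Sections 4 and 5]{Rei25} in the form we need, and prove two lemmas relating rank to the geometry of $X_\mu$.

\subsection{Lower submeasures}
Fix a hyperbolic metric on $S$, and write $D(p,r)$ for closed balls in $\tilde S$. Let $\del\Gamma^\circ$ be the set of boundary points fixed by no nontrivial element of $\Gamma$. For $g=(x,y)\in\G$ let $I_g$ be the closed counterclockwise arc from $x$ to $y$, let $H_g$ be the closed half-plane facing $I_g$, and let $g^{-1}=\tau(g)=(y,x)$.

Write $g\leq g'$ if $I_g\subset I_{g'}$, and $g<g'$ if $I_g$ lies in the interior of $I_{g'}$. Geodesics related by $\leq$ are \textbf{comparable}, and a \textbf{chain} is a set of pairwise comparable geodesics. For any $g,g'$ exactly one of the following holds: they cross, $g$ is comparable to $g'$, or $g$ is comparable to $g'^{-1}$. The last two conditions are closed.

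It is often convenient to identify $\del\Gamma$ with $\R/\Z$ and to lift $\G$ to the strip $\tilde\G=\{x<y<x+1\}$. There $(x',y')\leq(x,y)$ means $x\leq x'$ and $y'\leq y$.

\begin{lemma}\label{null}
Let $\mu$ be a geodesic current. The geodesics with a given endpoint, other than axes, form a null set. If $\mu\neq0$, then every neighborhood in $\tilde\G$ of a boundary point of the strip has infinite measure.
\end{lemma}
\begin{proof}
These facts are standard. Let $E$ be a compact set of geodesics ending at $z$ which contains no axis. Moving far away points of a ray to $z$ into a fixed ball produces infinitely many disjoint translates of $E$ inside a compact set, so $\mu(E)=0$. For the second claim, apply the powers of a suitable element of $\Gamma$ to a small box of positive measure.
\end{proof}

A measure $\nu\leq\mu$, with complement $\bar\nu=\mu-\nu$, is a \textbf{lower submeasure} if there are no $g\in\supp\nu$ and $g'\in\supp\bar\nu$ with $g'<g$. Axes with a common endpoint agree up to orientation, so by Lemma \ref{null} it is equivalent to ask that $\{(g,g'):g'\leq g,\ g'\neq g\}$ be $\nu\otimes\bar\nu$-null. Let $\nu,\nu'$ be lower submeasures and $\eps=\nu'-\nu$. The measures $\eps^+\leq\min(\nu',\bar\nu)$ and $\eps^-\leq\min(\nu,\bar\nu')$ are mutually singular, so
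\begin{equation}\label{incomparable}
\eps^+\otimes\eps^-\text{-almost every pair of geodesics is incomparable.}
\end{equation}
In particular, on a chain, lower submeasures are totally ordered and are determined by their mass.

For $p\in\tilde S$ let $\nu_p$ be the restriction of $\mu$ to $\{g:p\notin H_g\}$. A lower submeasure $\nu$ is \textbf{admissible} if the total variation $\|\nu-\nu_p\|$ is finite. A nullhomologous current comes with a $\Gamma$-invariant \textbf{holonomy} function $h$ on admissible lower submeasures, satisfying $h(\nu')-h(\nu)=(\nu'-\nu)(\G)$. The dual space is $X_\mu=\{h=0\}$. Its metric is
\[d(\nu,\nu')=\sup f_{\nu,\nu'}-\inf f_{\nu,\nu'}\leq\|\nu'-\nu\|,\]
where $f_{\nu,\nu'}(x)$ is the $(\nu'-\nu)$-measure of the geodesics starting in $(x_0,x]$, for a base point $x_0$.

The admissible lower submeasures
\begin{equation}\label{family}
\mu|_{\{y-x<t\}}+s\,\mu|_{\{y-x=t\}},\qquad 0<t<1,\quad 0\leq s\leq1,
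\end{equation}
form an increasing family with no jumps in mass. Restricting them to a chain of finite measure gives lower submeasures of every possible mass. With Lemma \ref{null}, they also show that $X_\mu\neq\emptyset$ when $\mu\neq0$.

\subsection{Potentials}
For $\nu$ admissible and distinct $x,y\in\del\Gamma^\circ$, put
\[m_\nu(x,y)=-\nu(\G_{>(x,y)})-\bar\nu(\G_{<(x,y)})\leq0,\qquad m_\nu(x,x)=-\infty.\]
This function is continuous off the diagonal. If $(x,y),(x',y)\in\tilde\G$ with $x<x'$, and $V$ is the part of $\tilde\G$ lying over $(x,x')$, then
\begin{equation}\label{step}
m_\nu(x',y)-m_\nu(x,y)=\bar\nu(V_{<y})-\nu(V_{>y}),
\end{equation}
where the subscripts restrict the second coordinate. There is a similar formula in the other variable. Together they give
\begin{equation}\label{change}
m_{\nu'}(x,y)=m_\nu(x,y)-f_{\nu,\nu'}(x)+f^*(y)\qquad\text{on }\tilde\G,
\end{equation}
for a function $f^*$ with $f^*(y+1)-f^*(y)=h(\nu')-h(\nu)$.

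A square matrix $(a_{ij})$ is \textbf{nonsingular} if exactly one permutation $\sigma$ maximizes $\sum_i a_{i\sigma(i)}$. For $\nu\in X_\mu$ the function $m_\nu$ is a potential for the holonomy \cite[Section 5.1]{Rei25}. So $\rk\mu$ is the supremum of the sizes of the nonsingular matrices $(m_\nu(x_i,y_j))$.

The next lemma adapts the relation between rank and dimension in \cite{DSS05}.

\begin{lemma}\label{rank}
Let $\mu\neq0$ be nullhomologous, let $\nu_0\in X_\mu$, and let $k\geq2$.
\begin{enumerate}
\item If $x_1,\dots,x_k\in\del\Gamma^\circ$ and the image of the map $X_\mu\to\A_k$, $\nu\mapsto(f_{\nu_0,\nu}(x_i))_i$ has an interior point, then $\rk\mu\geq k$.
\item If $\rk\mu\geq k$, then $X_\mu$ contains an isometric copy of a nonempty open subset of $\A_k$.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $m=m_{\nu_0}$.

(1) We first check that $\sup_y m_\nu(x,y)=0$ for every $\nu\in X_\mu$ and $x\in\del\Gamma^\circ$. Let $y^*\in[x,x+1]$ be the supremum of $x$ and of all $y'$ such that $(x',y')\in\supp\nu$ for some $x'<x$. Since $\nu$ is lower, $m_\nu(x,y)$ tends to $-\nu\{x'<x,\,y'=y^*\}$ as $y\uparrow y^*$, and to $-\bar\nu\{x'>x,\,y'=y^*\}$ as $y\downarrow y^*$. By Lemma \ref{null} one of these limits is zero. If $y^*$ is $x$ or $x+1$, only one limit is available, and the corresponding set is empty.

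Now let $u$ be an interior point of the image. Choose $\delta>0$ and $\nu_i\in X_\mu$ mapping to $u+\delta e_i$. Choose $y_i$ with $m_{\nu_i}(x_i,y_i)>-\delta$. Since $m_{\nu_i}(x_j,y_i)\leq0$, equation \eqref{change} gives
\begin{equation}\label{dominant}
m(x_i,y_i)-u_i>m(x_j,y_i)-u_j\qquad\text{for all }j\neq i.
\end{equation}
So $(m(x_i,y_j))$ is nonsingular.

(2) Take a nonsingular $k\times k$ matrix $(m(x_i,y_j))$ whose optimal permutation is the identity. If $k=2$, take the corners of a box of positive measure. Every nontrivial cycle is worse than the identity, so the system of difference inequalities \eqref{dominant} has a solution $u$.

The $x_i$ are distinct and so are the $y_i$. If $(x_j,y_j)<(x_i,y_i)$, then exchanging $y_i$ and $y_j$ would add the measure of a box to the optimal sum, which is impossible. So the geodesics $(x_i,y_i)$ are pairwise incomparable. After relabeling, they lift to a sequence in $\tilde\G$ which increases in both coordinates and has $(x_{i+k},y_{i+k})=(x_i+1,y_i+1)$. If $y_i=x_{i+1}$, decrease $y_i$ slightly. If $y_i=x_{i-1}+1$, increase it slightly. These two cases exclude each other for $k\geq3$, and neither occurs for $k=2$.

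Let $V_i\subset\tilde\G$ be the part lying over $(x_i,x_{i+1})$, and let $Q_i=V_i\cap\{y_i<y<y_{i+1}\}$. Consider the measures $\eta$ on $V_i$ which equal $\mu$ where $y<y_i$, vanish where $y>y_{i+1}$, and agree on $Q_i$ with a member of \eqref{family}. Then $(\eta-\nu_0)(V_i)$ takes every value in an interval $(\alpha_i,\beta_i)$. By \eqref{step} and Lemma \ref{null},
\begin{align*}
\alpha_i&=m(x_{i+1},y_i)-m(x_i,y_i)&&\text{if }y_i>x_{i+1},&&\text{and otherwise }\alpha_i=-\infty,\\
\beta_i&=m(x_{i+1},y_{i+1})-m(x_i,y_{i+1})&&\text{if }y_{i+1}<x_i+1,&&\text{and otherwise }\beta_i=+\infty.
\end{align*}
By \eqref{dominant} and continuity, the open set $U=\{\alpha_i<u_{i+1}-u_i<\beta_i\text{ for all }i\}\subset\A_k$ is nonempty.

For $u\in U$ let $\nu(u)$ be given on each $V_i$ by the measure $\eta$ with $(\eta-\nu_0)(V_i)=u_{i+1}-u_i$. Suppose $g'<g$, where $g\in V_i\cap\{y<y_{i+1}\}$ and $g'\in V_j\cap\{y>y_j\}$. Then $i=j$ and both lie in $Q_i$. So $\nu(u)$ is lower. It is admissible and has holonomy zero. Finally $\nu(u')-\nu(u)$ has constant sign on each $V_i$, so $d(\nu(u),\nu(u'))$ is the norm of $u'-u$.
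\end{proof}

\begin{lemma}\label{small holonomy}
Let $\mu\neq0$ be tropical rank $n$, and let $\nu$ be admissible. If $x_0,\dots,x_n\in\del\Gamma^\circ$ are distinct and $m_\nu(x_i,x_j)\geq-\delta$ for all $i\neq j$, then $|h(\nu)|\leq(n+1)\delta$.
\end{lemma}
\begin{proof}
Lift the points so that $x_0<\dots<x_n<x_0+1$, and take $\nu_0\in X_\mu$. In the matrix $(m_{\nu_0}(x_i,x_j))$ only permutations without fixed points have finite weight. By \eqref{change}, the weight of such a permutation $\sigma$ is
\[\text{const}-h(\nu)\cdot\#\{i:\sigma(i)<i\}\]
plus an error in $[-(n+1)\delta,0]$. The count lies between $1$ and $n$. It equals $1$ only for the cycle $i\mapsto i+1$, and it equals $n$ only for the inverse cycle. So the matrix would be nonsingular if $|h(\nu)|>(n+1)\delta$.
\end{proof}

\section{Currents with no $n$-intersection}
In this section we prove Theorem \ref{support}. Let $\Lambda$ be the support of $\mu+\tau_*\mu$, and call its elements \textbf{leaves}. Any $2n-1$ pairwise crossing geodesics can be oriented to form a $(2n-1)$-intersection. If they were leaves, then $n$ of them, or the reverses of $n$ of them, would lie in $\supp\mu$. So \emph{there are no $2n-1$ pairwise crossing leaves}.

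A \textbf{minimal set} is a minimal nonempty closed invariant subset of $\Lambda$. Since $T^1S$ is compact, every nonempty closed invariant subset contains one.

\begin{lemma}\label{angle}
Let $M$ be a minimal set. The angles at which leaves cross leaves of $M$ are bounded away from $0$ and $\pi$. Consequently comparability is an open and closed condition on $\Lambda\times M$.
\end{lemma}
\begin{proof}
Suppose $(a_j,b_j)\in\Lambda\times M$ cross at angles tending to $0$ or $\pi$. Translate the crossing points into a fixed ball, reverse $a_j$ if necessary, and pass to a subsequence. Then $a_j$ and $b_j$ converge to the same leaf of $M$. Its orbit is dense in $M$, so every open set $U\subset\G$ meeting $M$ contains a crossing pair $(a,b)\in\Lambda\times M$. The geodesics in $U$ which cross $a$ form another open set meeting $M$. Repeating, we find arbitrarily many pairwise crossing leaves, a contradiction.

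If crossing pairs converge to a pair which does not cross, their cross ratio degenerates, and so does their angle. So crossing is a closed condition on $\Lambda\times M$. The three relative positions now partition $\Lambda\times M$ into closed sets, and each is therefore open.
\end{proof}

\begin{lemma}\label{open}
Every minimal set $M$ is open in $\Lambda$.
\end{lemma}
\begin{proof}
Suppose not. The set $\tau M$ equals $M$ or is disjoint from it, so by minimality every leaf of $M$ is a limit of leaves $a_j\notin M\cup\tau M$. An axis sharing an endpoint with a leaf of $M$ lies in $M\cup\tau M$. So by Lemma \ref{null}, given countably many leaves of $M$, we may choose the $a_j$ to share no endpoint with them.

If $M$ has an isolated point, then it is discrete, and it is the orbit of the axis $c$ of some $\gamma$. Take $a_j\to c$ sharing no endpoint with $c$. For large $j$ the leaf $a_j$ does not cross $c$, by Lemma \ref{angle}. Its endpoints thus lie near the two ends of a single open arc bounded by $c$. Then $a_j,\gamma a_j,\dots,\gamma^{2n}a_j$ pairwise cross for large $j$, a contradiction.

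Now suppose $M$ has no isolated point. Let $M_0$ be the intersection of $M$ with a small closed box around one of its leaves. By Lemma \ref{angle} it is a chain, and the function $y-x$ identifies it with an uncountable compact subset of $\R$. It has countably many \emph{gaps}, meaning pairs of consecutive leaves. No other leaf of $M$ lies between the two leaves of a gap.

Choose $c\in M_0$ accumulated from both sides in $M_0$, and take $a_j\to c$ sharing no endpoint with a leaf of a gap. For large $j$, the leaf $a_j$ is comparable to all of $M_0$ and lies between its extremes. So there are gaps with $b_j<a_j<b_j'$, and both $b_j$ and $b_j'$ converge to $c$. The hyperbolic distance between $b_j$ and $b'_j$ is positive and tends to $0$.

Choose a point of $b_j$ at distance $1$ from $b'_j$, and translate it by $\gamma_j\in\Gamma$ into a fixed ball. Along a subsequence $(\gamma_jb_j,\gamma_jb_j')\to(b,b')$, with $b\leq b'$ and $b\neq b'$. By Lemma \ref{angle}, for large indices all the leaves $\gamma_ib_i$ and $\gamma_jb_j'$ lie in one chain, with the former below the latter. No other leaf of $M$ lies between $\gamma_jb_j$ and $\gamma_jb_j'$, so $\gamma_ib_i\leq\gamma_jb_j$. By symmetry these two leaves are equal, and likewise $\gamma_ib'_i=\gamma_jb'_j$. So the distance between $b_j$ and $b_j'$ is eventually constant, a contradiction.
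\end{proof}

\begin{proof}[Proof of Theorem \ref{support}]
By Lemma \ref{open}, the complement in $\Lambda$ of the union of the minimal sets is closed and invariant. It contains no minimal set, so it is empty. Compactness of $T^1S$ shows that there are finitely many minimal sets, and Lemma \ref{angle} then bounds the angles.
\end{proof}

In particular comparability is open and closed on $\Lambda\times\Lambda$. A \textbf{closed} leaf, meaning a leaf which is an axis, is isolated in $\Lambda$. It therefore shares an endpoint with no other leaf except its reverse.

\section{From a ball to a tropical polytope}\label{sec:polytope}
In this section $\mu\neq0$ is nullhomologous and has no $n$-intersection. We show that the part of $X_\mu$ seen from a ball is the dual space of a finite weighted chord diagram. This brings us back to the finite setting of \cite{Rei25}, which is in the spirit of Sageev's construction \cite{Sag95}.

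\begin{definition}
For a closed ball $D=D(p,r)$, let $C(D)$ be the compact set of geodesics in $\supp\mu$ which meet $D$. Let $X(D)$ be the set of $\nu\in X_\mu$ which agree with $\nu_p$ outside $C(D)$. Let $X^c$ be the union of all the sets $X(D)$.
\end{definition}

\begin{lemma}\label{bands}
The set $C(D)$ has a finite partition into compact chains, called \textbf{bands}, each contained in a minimal set, with the following property. For distinct bands $B,B'$, either no leaf of $B$ is comparable to a leaf of $B'$, or one band lies entirely below the other.
\end{lemma}
\begin{proof}
Call two elements of $C(D)$ equivalent if they lie in the same minimal set and are comparable to the same elements of $C(D)$. Comparability is open and closed and $C(D)$ is compact, so there are finitely many classes, and each is a compact chain.

For $a$ in a class $E$, let $L(a)=\{b\in C(D)\setminus E:b\leq a\}$. On $E\times(C(D)\setminus E)$ the conditions $b\leq a$ and $a\leq b$ are disjoint and closed, and their union is open. So each is open, and $L$ is locally constant on $E$. It is also monotone. Its level sets are finitely many compact intervals of $E$, and we take these as the bands. The relation between leaves in different classes depends only on their classes and their values of $L$.
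\end{proof}

Write $B\prec B'$ if $B$ lies below $B'$. Discard the bands of measure zero. If none remain, then $X(D)$ is at most a point, and we ignore this case. Let $J_B$ be the closed arc from the starting point of the greatest leaf of $B$ to that of its least leaf. In the strip one sees that
\begin{equation}\label{between}
\text{if $a\leq a'$ and $g$ starts between $a'$ and $a$, then $g\geq a$ or $g\leq a'$.}
\end{equation}
So incomparable bands have disjoint arcs. The arcs of comparable bands have at most an endpoint in common, and such a point carries no mass. We can therefore number the bands $B_1,\dots,B_N$ in the cyclic order of their arcs.

For $\nu\in X(D)$ let $t_k=\nu(B_k)$, with indices taken mod $N$. We say that $B_k$ is \textbf{split} if $0<t_k<\mu(B_k)$. Any lower submeasure of $\mu|_{C(D)}$ extends by $\nu_p$ to an admissible lower submeasure of $\mu$. Hence $X(D)$ is identified with the set of vectors $t$ satisfying
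\begin{equation}\label{cube}
0\leq t_k\leq\mu(B_k),\qquad \sum_{k=1}^N t_k=t_*,\qquad B_i\prec B_j\ \Rightarrow\ t_j=0\text{ or }t_i=\mu(B_i),
\end{equation}
where the constant $t_*$ expresses $h=0$. This is a finite union of slices of faces of a cube, which we call \textbf{cells}. Define $u_k$, up to a common constant, by $u_k-u_{k-1}=t_k$. Then $u_{k+N}=u_k+t_*$, and $(u_1,\dots,u_N)\in\A_N$.

\begin{lemma}\label{polytope}
Suppose $X(D)\neq\emptyset$.
\begin{enumerate}
\item The map $u:X(D)\to\A_N$ is an isometric embedding. A cell with $k\geq2$ split bands is isometric to a polytope of dimension $k-1$ in $\A_k$, and $k\leq\rk\mu$.
\item The image is a tropical polytope. It is contractible, and any two of its points are joined in it by a piecewise linear geodesic.
\item If $D\subset D'$, the inclusion $X(D)\to X(D')$ is piecewise linear.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The measure $\nu'-\nu$ has constant sign on each band. So $f_{\nu,\nu'}$ passes monotonically from $u'_{k-1}-u_{k-1}$ to $u'_k-u_k$ along $J_{B_k}$, and is constant between the arcs. This proves the statements about the metric. Split bands are pairwise incomparable, so their arcs can be separated by $k$ points of $\del\Gamma^\circ$. Lemma \ref{rank}(1) applied to these points gives $k\leq\rk\mu$.

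(2) Let $u,u'$ be any representatives of two points of the image. Put $e=u'-u$ and $w=\max(u,u')$. We show that $w$ satisfies \eqref{cube}. We have $t_k(w)-t_k(u)=e_k^+-e_{k-1}^+$, so $t_k(w)$ lies between $t_k(u)$ and $t_k(u')$.

Suppose $B_i\prec B_j$, with $j<i<j+N$, and that $t_j(w)>0$ and $t_i(w)<\mu(B_i)$. By symmetry assume $t_j(u')>0$. Then $t_i(u')=\mu(B_i)$, so $t_i(u)<\mu(B_i)$, so $t_j(u)=0$. For $j<k<i$, \eqref{between} gives $B_i\prec B_k$ or $B_k\prec B_j$. In the first case $t_k(u)=0$, and in the second $t_k(u')=\mu(B_k)$. Thus $e_k$ is nondecreasing for $j-1\leq k\leq i$. Now $t_j(w)>t_j(u)$ forces $e_j>0$. So $e_{i-1}$ and $e_i$ are positive and $t_i(w)=t_i(u')$, a contradiction.

The image is therefore tropically convex. Each cell is cut out by bounds on differences of coordinates, so it is a tropical polytope \cite{DS04}, and hence so is their union. The tropical segments $s\mapsto\max(u,u'+s)$ are piecewise linear geodesics which depend continuously on their endpoints. They give a contraction.

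(3) Let $B'$ be a band for $D'$. Each $B_k\cap B'$ is an interval in the chain $B_k$, so $\nu(B_k\cap B')$ is a piecewise linear function of $t_k$. Up to a constant, $\nu(B')$ is the sum of these functions.
\end{proof}

\section{Free geodesics}\label{sec:free}
In this section and the next, $\mu\neq0$ is tropical rank $n$. A geodesic is \textbf{free} if it crosses no leaf; these are the $\mu$-short geodesics of \cite{BIPP21}. We show that a free geodesic defines a point of $X_\mu$ which separates its two sides.

A leaf which is not free is \textbf{crossed}. The crossed leaves form an open invariant subset of $\Lambda$. So the crossed leaves, the closed free leaves, and the non-closed free leaves are each a finite union of minimal sets. The irrational part $\lambda$ is the restriction of $\mu$ to the last of these.

\begin{definition}
Let $c$ be a free geodesic. Let $A_c$ be the set of leaves contained in $H_c$, and let $A'_c$ be the set of all other leaves. The submeasure \textbf{dual} to $c$ is
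\[\nu^c=\mu|_{\{g\leq c\}\,\cup\,\{g\leq c^{-1},\ g\neq c^{-1}\}}.\]
\end{definition}
For every $p\in c$ we have $\nu^c=\nu_p+\mu(\{c\})\delta_c$, so $\nu^c$ is admissible.

\begin{lemma}\label{free holonomy}
If $c$ is free, then $\nu^c\in X_\mu$.
\end{lemma}
\begin{proof}
First let $c$ be the axis of $\gamma$. Take $x\in\del\Gamma^\circ\setminus I_c$ and put $x_i=\gamma^{2ni}x$ for $0\leq i\leq n$. A leaf $g$ contributing to $m_{\nu^c}(x_i,x_j)$, with $i\neq j$, cuts off a proper subarc of $I_{c^{-1}}$ with $x_i$ and $x_j$ in its interior. It must share an endpoint with $c$, since otherwise $g,\gamma g,\dots,\gamma^{2n}g$ pairwise cross. Such leaves form a null set. So $m_{\nu^c}(x_i,x_j)=0$, and Lemma \ref{small holonomy} gives $h(\nu^c)=0$.

Next let $c$ share exactly one endpoint with an axis $a$. Up to orientation $a$ is a limit of translates of $c$, so it is free. Any leaf separating $c$ from $a$ has the same endpoint. By Lemma \ref{null}, $\nu^c$ is $\nu^a$ or $\nu^{a^{-1}}$.

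Finally let $c$ have an endpoint $x\in\del\Gamma^\circ$. The measure $\nu^c$ lives on leaves $g$ with $x$ not interior to $I_g$, and its complement lives on leaves with $x\in I_g$. So $m_{\nu^c}(x,y)=0$ for all $y\neq x$. There is a ball $D$ which meets $\gamma c$ for infinitely many $\gamma$. The corresponding measures $\gamma\nu^c$ agree outside $C(D)$. The total variation distance between two of them is $\sum_k|t_k-t'_k|$, in terms of their masses on the finitely many bands. So for any $\delta>0$ there are distinct $\gamma_0,\dots,\gamma_n$ with $\|\gamma_i\nu^c-\gamma_0\nu^c\|\leq\delta$. The points $\gamma_ix$ are distinct, and $m_{\gamma_0\nu^c}(\gamma_ix,\gamma_jx)\geq-\delta$ for $i\neq j$. By Lemma \ref{small holonomy}, $|h(\nu^c)|\leq(n+1)\delta$.
\end{proof}

\begin{lemma}\label{cut}
Let $c$ be free. Every $\nu\in X_\mu$ agrees with $\nu^c$ on $A_c$ or on $A'_c$. If $\nu=\nu^c$ on $A'_c$ and $\nu'=\nu^c$ on $A_c$, then
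\[d(\nu,\nu')=d(\nu,\nu^c)+d(\nu^c,\nu').\]
\end{lemma}
\begin{proof}
Let $\eps=\nu-\nu^c$. On $A_c$, the measure $\eps^+$ lives on $\{g\geq c^{-1}\}$ and $\eps^-$ lives on $\{g\leq c\}$. On $A'_c$, the measure $\eps^+$ lives on $\{g\geq c\}$ and $\eps^-$ lives on $\{g\leq c^{-1}\}$. By \eqref{incomparable},
\[\eps^+(A_c)\,\eps^-(A'_c)=0=\eps^+(A'_c)\,\eps^-(A_c).\]
Since $\eps(\G)=0$, it follows that $\eps$ vanishes on $A_c$ or on $A_c'$.

Write $c=(x,y)$, and suppose $\eps$ vanishes on $A'_c$. Normalize $f=f_{\nu^c,\nu}$ to vanish on $[y,x)$. If $f(z)>0$ for some $z\in[x,y)$, then $\eps^+$ charges the leaves starting in $[x,z]$ and $\eps^-$ charges those starting in $(z,y]$. The former lie above the latter, contradicting \eqref{incomparable}. So $f\leq0$. In the same way $f'=f_{\nu^c,\nu'}$ can be taken nonpositive and zero on $[x,y)$. The oscillation of $f'-f$ is then the sum of the oscillations of $f$ and $f'$.
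\end{proof}

In particular $\nu-\nu^c$ has total mass zero on each of $A_c$ and $A'_c$.

\begin{lemma}\label{symmetric}
On the set of free leaves, $\tau_*\mu=\mu$, and $\tau_*\nu=\bar\nu$ for every $\nu\in X_\mu$. In particular $\lambda$ is a measured lamination.
\end{lemma}
\begin{proof}
Let $c$ be a closed free leaf. Since $h(\nu^c)=h(\nu^{c^{-1}})$, the atoms at $c$ and $c^{-1}$ are equal. The measure $\nu-\nu^c$ has total mass zero on $A_c$. It also has total mass zero on $A'_{c^{-1}}=A_c\setminus\{c,c^{-1}\}$, where $\nu^c=\nu^{c^{-1}}$. Subtracting gives $\nu(\{c\})+\nu(\{c^{-1}\})=\mu(\{c\})$.

Now let $B$ be the set of leaves in a small closed box around a non-closed free leaf. It is a chain of free leaves with no atoms. For $c\leq c'$ in $B$, with $[c,c']$ the set of leaves between them,
\begin{equation}\label{arc}
\nu^{c'}-\nu^c=\mu|_{[c,c']}-\mu|_{\tau[c,c']}.
\end{equation}
The total mass is zero by Lemma \ref{free holonomy}, so $\mu=\tau_*\mu$ on $B$. Thus $\nu$ and $\tau_*\bar\nu$ both restrict to lower submeasures of $\mu|_B$. By Lemma \ref{cut}, for each $c\in B$ either both equal $\mu$ below $c$ or both vanish above $c$. As $\mu(B_{\leq c})$ takes every value in $[0,\mu(B)]$, they have the same mass on $B$, and so they coincide there.
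\end{proof}

If $B$ is a band in $\supp\lambda$, then \eqref{arc} shows that $\{\nu^c:c\in B\}$ is an arc in $X_\mu$, parametrized isometrically by $\mu(B_{\leq c})$. We call it the \textbf{arc of $B$}.

\section{$X_\mu$ as a polyhedral complex}\label{sec:complex}
We first show that the translates of a single polytope $X(D)$ cover $X^c$, and describe the remaining points. We then study how the translates overlap.

\subsection{Cocompactness}
For $\nu\in X_\mu$ consider the family of half-planes
\[\mathcal H(\nu)=\{H_g:g\in\supp\bar\nu\}\cup\{H_{g^{-1}}:g\in\supp\nu\}.\]
Then $\nu\in X(D)$ if and only if every member of $\mathcal H(\nu)$ meets $D$. Replacing $(\mu,\nu,h)$ by $(\tau_*\mu,\tau_*\bar\nu,-h)$ transposes the potential and exchanges the two types of half-planes. So the two types play symmetric roles.

Since $S$ is compact, there is a constant $\kappa$ which bounds both $|h(\nu_p)|$ and $\mu(C(D(p,1)))$ for all $p$. The \textbf{crossing mass} of an open segment or ray is the $\mu$-measure of the geodesics crossing it. For the segment from $p$ to $q$ it is at most $\|\nu_p-\nu_q\|$. If segments with crossing mass tending to $0$ converge to a complete geodesic, then that geodesic is free.

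\begin{lemma}\label{pairwise}
There is $R_0$ such that, for every $\nu\in X_\mu$, any two members of $\mathcal H(\nu)$ are at distance less than $R_0$.
\end{lemma}
\begin{proof}
Since $\nu$ is lower, half-planes of different types are at distance zero. So if the lemma fails, we may assume there are $\nu_j\in X_\mu$ and $g_j,g_j'\in\supp\bar\nu_j$ with $\dist(H_{g_j},H_{g'_j})\to\infty$. Since $\nu_j$ is lower,
\begin{equation}\label{meets}
\text{for every $b\in\supp\nu_j$, the arc $I_{b^{-1}}$ meets both $I_{g_j}$ and $I_{g'_j}$.}
\end{equation}
Let $p_j$ be the midpoint of the common perpendicular, and let $q_j$ be halfway between $p_j$ and $H_{g_j}$. For large $j$, every geodesic from $I_{g_j}$ to $I_{g_j'}$ meets $D(p_j,1)$, and every ray from $p_j$ to $I_{g_j}$ meets $D(q_j,1)$.

The positive part of $\nu_j-\nu_{p_j}$ lives on leaves $b\in\supp\nu_j$ with $p_j\in H_b$. By \eqref{meets} these meet $D(p_j,1)$. So the positive part has mass at most $\kappa$, and the negative part has mass at most $2\kappa$.

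Suppose $p_j\notin H_a$ and $q_j\in H_a$. Then either $a$ meets $D(q_j,1)$, or $a>g_j$. In the second case $a\notin\supp\nu_j$, so such leaves count fully in the negative part just estimated. Hence $(\nu_{p_j}-\nu_{q_j})^+$ has mass at most $3\kappa$, and $\|\nu_{p_j}-\nu_{q_j}\|\leq8\kappa$.

The segments $[p_j,q_j]$ therefore contain subsegments whose length tends to $\infty$ and whose crossing mass tends to $0$. After translating and passing to a subsequence, these converge to a free geodesic $c$. The arcs $I_{g_j}$ and $I_{g'_j}$ shrink to the two endpoints of $c$.

Fix $o\in c$ and let $\eps_j=\nu_j-\nu^c$, which has total mass zero. The measure $\eps_j^+$ lives on leaves $b\in\supp\nu_j$ with $I_{b^{-1}}$ contained in $I_c$ or in $I_{c^{-1}}$. By \eqref{meets} such leaves are uniformly close to $c^{-1}$ or $c$. The crossed leaves form a closed set not containing $c^{\pm1}$, so for large $j$ these leaves $b$ are free and meet $D(o,1)$.

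By Lemma \ref{symmetric}, $\tau_*\eps_j=-\eps_j$ on the free leaves. So $\eps_j$ has total mass zero on the free leaves, and hence on the crossed leaves. It has no positive part on the crossed leaves, so it vanishes there. Thus $\eps_j^-=\tau_*\eps_j^+$ and $\nu_j\in X(D(o,1))$. But $H_{g_j}$ misses $D(o,1)$ for large $j$, a contradiction.
\end{proof}

Fix $o\in\tilde S$. Let $D_0=D(o,R_0+3+\operatorname{diam}S)$ and $K=X(D_0)$.

\begin{lemma}\label{cocompact}
Every $X(D)$ is covered by finitely many translates of $K$. In particular $X^c=\Gamma K$.
\end{lemma}
\begin{proof}
Let $\nu\in X(D(o,\rho))$. It is enough to find $p\in D(o,\rho)$ with $\nu\in X(D(p,R_0+3))$. Let $r\leq\rho$ be the supremum of $\dist(o,H)$ over $H\in\mathcal H(\nu)$. If $r\leq1$ take $p=o$. Otherwise choose $H\in\mathcal H(\nu)$ with $\dist(o,H)\geq r-1$, let $\pi$ be the nearest point projection to $H$, and put $p=\pi(o)$. The horoball tangent to $H$ at $p$ projects into $D(p,1)$, so $D(o,r)$ projects into $D(p,2)$.

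Any $H'\in\mathcal H(\nu)$ contains a point $q\in D(o,r)$, and a point $q'$ within $R_0$ of some $w\in H$. The segment $[q,w]$ passes within $1$ of $\pi(q)$, because the triangle $q,\pi(q),w$ is degenerate or has angle at least $\pi/2$ at $\pi(q)$. So $[q,q']\subset H'$ passes within $R_0+3$ of $p$.
\end{proof}

For $z\in\del\Gamma$ let $\nu_z$ be the restriction of $\mu$ to $\{g:z\notin I_g\}$.

\begin{lemma}\label{ends}
Every $\nu\in X_\mu\setminus X^c$ equals $\nu_z$ for some $z\in\del\Gamma^\circ$. There are leaves $c_j$ of $\lambda$ such that the arcs $I_{c_j}$ form a neighborhood basis of $z$, and $\nu^{c_j}\to\nu$.
\end{lemma}
\begin{proof}
Some sequence in $\mathcal H(\nu)$ shrinks to a point $z\in\del\Gamma$. By symmetry we may assume it consists of half-planes $H_g$ with $g\in\supp\bar\nu$. Then $\nu$ vanishes on the set $U$ of geodesics $a$ with $z$ in the interior of $I_a$. Let $p_t$ be a ray to $z$. The measure $(\nu_{p_0}-\nu_{p_t})^+$ lives on $U$, so its mass is at most $\|\nu-\nu_{p_0}\|$. As $|h(\nu_{p_t})|\leq\kappa$, the ray has finite crossing mass. So if far away points of the ray are translated into a fixed ball, every limit of the translated rays is a free geodesic.

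Suppose $z$ is an endpoint of an axis $a$. Then $a$ is free, and $\nu\leq\nu^a$ outside $\{a,a^{-1}\}$. Since $\nu-\nu^a$ has total mass zero on $A'_a$ and on $A'_{a^{-1}}$, it vanishes outside $\{a,a^{-1}\}$. This contradicts $\nu\notin X^c$.

So $z\in\del\Gamma^\circ$. Then $\nu\leq\nu_z$, and $\nu_{p_t}\to\nu_z$ in total variation. Choose $t_k\to\infty$, with $p_{t_k}$ on no axis, and $\gamma_k$ such that $\gamma_kp_{t_k}$ converges to a point of a free geodesic $c$. No leaf other than $c^{\pm1}$ passes through this point. So a subsequence of $\gamma_k\nu_{p_{t_k}}$ converges in total variation to $\nu^c$ or $\nu^{c^{-1}}$. By Lemma \ref{free holonomy}, $h(\nu_z)=0$, and hence $\nu=\nu_z$.

Since $\nu_z\notin X^c$, there are leaves $c_j$ which cross the ray and miss $D(p_0,j)$. Orient them so that $z\in I_{c_j}$. They are free for large $j$. Otherwise, translating the crossing points into a fixed ball, we would get in the limit a crossed leaf which meets a free geodesic. They are not closed for large $j$, because the masses of closed free leaves are bounded below and the ray has finite crossing mass. Finally $\nu^{c_j}=\nu_{p_t}$, where $p_t$ is the crossing point, so $\nu^{c_j}\to\nu$.
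\end{proof}

\subsection{The triangulation}
Let $K_0$ be the union of the closed cells of $K$ on which the restriction of $\nu$ to $\supp\lambda$ is constant, and let $P=\Gamma K_0$.

\begin{lemma}\label{other cells}
Every cell of $K$ not contained in $K_0$ lies in the arc of a band $B\subset\supp\lambda$.
\end{lemma}
\begin{proof}
On such a cell $\nu(B)$ is a nonconstant affine function, for some band $B\subset\supp\lambda$. All but countably many numbers in $(0,\mu(B))$ equal $\mu(B_{\leq c})$ for a unique $c\in B$, and this leaf $c$ is then accumulated from both sides in $B$. Suppose $\nu(B)$ is such a number.

If $c'\in B$ lies below $c$, then $\nu\neq\nu^{c'}$ on $A'_{c'}$. By Lemma \ref{cut}, $\nu=\nu^{c'}=\nu^c$ on $A_{c'}$. Likewise $\nu=\nu^c$ on $A'_{c''}$ if $c''\in B$ lies above $c$. As $c',c''\to c$, these sets exhaust the leaves which share no endpoint with $c$. So $\nu=\nu^c$. Such points are dense in the cell, and the arc of $B$ is closed.
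\end{proof}

The action of $\Gamma$ on $P$ need not be proper, but the following is an adequate substitute.

\begin{lemma}\label{overlaps}
As $\gamma$ ranges over $\Gamma$, there are only finitely many distinct partial maps $\gamma:K_0\cap\gamma^{-1}K_0\to K_0$.
\end{lemma}
\begin{proof}
We claim that any sequence of distinct elements $\gamma_j$ has a subsequence along which $K_0\cap\gamma_jK_0$ is constant, and is either finite or isometric to an interval. There are only finitely many isometries between two such sets. So the lemma follows by applying the claim to $\gamma_j$ and to $\gamma_j^{-1}$.

We may assume that $\gamma_jo\to z\in\del\Gamma$ and that $K\cap\gamma_jK\neq\emptyset$ for all $j$. Then $\nu_o$ and $\nu_{\gamma_jo}$ agree on the geodesics missing both $D_0$ and $\gamma_jD_0$, so no leaf separates these balls. Hence
\begin{equation}\label{no separation}
\text{no leaf separates $D_0$ from $z$.}
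\end{equation}
Let $Z\subset C(D_0)$ be the set of leaves with $z$ as an endpoint. By minimality and Theorem \ref{support}, a crossed leaf is crossed at a definite angle arbitrarily far out in both directions. By \eqref{no separation}, $Z$ therefore consists of free leaves. On any compact subset of $C(D_0)\setminus Z$, all points of $\gamma_jK$ agree with $\nu_z$ once $j$ is large.

Suppose $Z\subset\supp\lambda$, which includes the case $Z=\emptyset$. The set $C(D_0)\setminus\supp\lambda$ is compact, and points of $K_0$ have only finitely many restrictions to $\supp\lambda$. So for large $j$ the set $K_0\cap\gamma_jK_0$ lies in a fixed finite set.

Otherwise $Z=\{c,c^{-1}\}$ for a closed free leaf $c$, and $C(D_0)\setminus Z$ is compact. For large $j$,
\[K\cap\gamma_jK\subset\sigma:=\{\nu\in K:\nu=\nu_z\text{ on }C(D_0)\setminus Z\}.\]
The set $\sigma$ is a point or an interval, parametrized isometrically by $\nu(\{c\})$. Assume it is an interval. If $c$ misses $\gamma_jD_0$, then $K\cap\gamma_jK$ is one of two points of $\sigma$. If $c$ meets $\gamma_jD_0$, then membership in $\gamma_jK$ puts no condition on the masses of $c^{\pm1}$, so $K\cap\gamma_jK=\sigma$. Interior points of $\sigma$ split the atom at $c$, so they are not dual to leaves of $\lambda$. By Lemma \ref{other cells}, $K_0\cap\gamma_jK_0=\sigma$. This proves the claim.
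\end{proof}

\begin{lemma}\label{triangulation}
The set $P$ has a $\Gamma$-invariant triangulation in which $K_0$ is a finite subcomplex, linearly subdividing its cells.
\end{lemma}
\begin{proof}
By Lemma \ref{polytope}(3), $K_0$ and $\gamma^{-1}K_0$ are piecewise linearly embedded in a common polytope $X(D)$. So the partial maps of Lemma \ref{overlaps} are piecewise linear, with polyhedral domains. Subdivide $K_0$ into simplices so that each domain is a subcomplex and each partial map is affine on each simplex of its domain.

Call two points of $P$ equivalent if they lie in the same translates of open simplices. This relation is $\Gamma$-invariant. A class contained in an open simplex $s$ has the form $E=s\cap\bigcap_\gamma\gamma^{-1}s_\gamma$, where the $s_\gamma$ are open simplices and $\gamma$ runs over the finitely many partial maps defined on $s$. So there are finitely many classes in $K_0$, each is a relatively open convex polytope, and the partial maps carry their closures affinely to closures of classes. The closure $\bar E=\bar s\cap\bigcap_\gamma\gamma^{-1}\bar s_\gamma$ is a union of classes.

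Now triangulate the sets $\bar E$ in order of increasing dimension, by coning the boundary from the barycenter. The construction is canonical, so it is $\Gamma$-invariant.
\end{proof}

\subsection{Proofs of the main theorems}
\begin{proof}[Proof of Theorem \ref{main}]
Lemma \ref{symmetric} shows that $\lambda$ is a measured lamination. Part 1 follows from Lemmas \ref{cocompact}, \ref{ends}, \ref{other cells} and \ref{triangulation}. The simplices embed isometrically in $\A_n$ by Lemma \ref{polytope}(1), since $\A_k$ embeds in $\A_n$ for $k\leq n$ by repeating a coordinate.

Suppose $\lambda=0$. Then $K_0=K$ and $X_\mu=X^c=P$. The dimension is $\rk\mu-1$ by Lemmas \ref{polytope}(1) and \ref{rank}(2). Any two points are joined by a piecewise linear geodesic in some $X(D)$. By Lemmas \ref{cocompact} and \ref{polytope}(3), this geodesic consists of finitely many straight segments in simplices. So $d$ is the length metric. Every finite subcomplex lies in a contractible set $X(D)$, which lies in another finite subcomplex. So the complex is contractible. This holds in the metric topology as well, since the weak and metric topologies on a simplicial complex are homotopy equivalent \cite{Dow52}.

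Suppose $\lambda\neq0$, and let $\alpha$ be the arc of a band $B\subset\supp\lambda$ of positive measure. The space $X_\mu$ is connected and separable, because $X^c$ is dense. By Lemma \ref{cut}, every interior point of $\alpha$ is a cut point. A cut point of a polyhedral complex is either a vertex or lies in an open edge which is not a face of another cell. A separable complex has countably many vertices. So it is enough to show that no point of $\alpha$ has a neighborhood in $X_\mu$ homeomorphic to an interval.

A geodesic lamination is nowhere dense \cite{CB88}, so the points $\nu^c=\nu^{c'}$, for consecutive leaves $c\leq c'$ of $B$, are dense in $\alpha$. For such a pair, $I_{c'}\setminus I_c$ contains an open arc. Translating $B$ into this arc, we find a leaf $c''$ of $\lambda$ with $I_{c''}\subset I_{c'}\setminus I_c$ and $\nu^{c''}\neq\nu^c$. The measure $\nu^{c''}$ agrees with $\nu^c$ on $A_c$ and on $A'_{c'}$. By Lemma \ref{cut}, a geodesic from $\nu^c$ to $\nu^{c''}$ meets $\alpha$ only at $\nu^c$. So centers of tripods are dense in $\alpha$.
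\end{proof}

\begin{proof}[Proof of Theorem \ref{filling}]
There are no free geodesics, so $\lambda=0$. If infinitely many translates of $K$ met $K$, we would get a point $z$ satisfying \eqref{no separation}. The ray from $o$ to $z$ would have finite crossing mass, and its translates would accumulate on a free geodesic. So the complex is locally finite and the action is proper. It is free because $\Gamma$ is torsion free. Every point has a neighborhood contained in some $X(D)$. The rest follows from Theorem \ref{main} and Lemma \ref{polytope}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{dimension}]
The lower bound is Lemma \ref{rank}(2). For the upper bound let $n=\rk\mu<\infty$. A box of positive measure shows that $n\geq2$.

We claim that for $\nu_1,\dots,\nu_n\in X(D)$, the map $\nu\mapsto(d(\nu_i,\nu))_i$ sends $X_\mu$ to a Lebesgue null subset of $\R^n$. The map is Lipschitz and $X^c$ is a countable union of polytopes of dimension less than $n$, so the image of $X^c$ is null. Fix a countable dense set of leaves of $\lambda$. If $\nu=\nu_z\notin X^c$, then by Lemma \ref{ends} this set contains a leaf $c$ with $z$ interior to $I_c$ and $H_c\cap D=\emptyset$. Lemma \ref{cut} gives $d(\nu_i,\nu)=d(\nu_i,\nu^c)+d(\nu^c,\nu)$. So $X_\mu\setminus X^c$ maps into countably many lines, which proves the claim.

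Choose sequences $\nu_i\in X^c$ and $\rho_i>0$ such that the open balls with centers $\nu_i$ and radii $r_i$ form a base of $X_\mu$ whenever $r_i\in(\rho_i,2\rho_i)$. Choose the $r_i$ independently and uniformly. By the claim, almost surely no point lies on the boundaries of $n$ of these balls. Passing to one boundary at a time, induction on $n$ shows that the small inductive dimension of $X_\mu$ is at most $n-1$. For separable metric spaces this equals the covering dimension \cite{HW41}.
\end{proof}

\section{Examples}\label{sec:examples}
This section proves Theorem \ref{examples}.

\subsection{Boundary currents of maximal dimension}
\begin{lemma}\label{sharp}
For every $n\geq2$ there is a current $\mu$ in the boundary of $\Hit^n(S)$ with $\rk\mu=n$, and hence with $\dim X_\mu=n-1$.
\end{lemma}
\begin{proof}
Since $\rk\mu\geq2$ for $\mu\neq0$, we may assume $n\geq3$. It is then enough to find a boundary current with an $(n-1)$-intersection.

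Write $\Gamma=\Gamma_1*_{\langle a\rangle}\Gamma_2$ for a separating simple closed curve $a$. Twisting a hyperbolic structure along a curve which crosses $a$ makes the length of $a$ grow linearly. This gives Fuchsian representations $j_R$, for large $R$, in which $a$ acts on the upper half-plane by $z\mapsto e^Rz$ and $\|j_R(\gamma)\|=e^{O(R)}$ for each $\gamma$. Let $x$ and $y$ be attracting fixed points of elements of $\Gamma_1\setminus\langle a\rangle$ and $\Gamma_2\setminus\langle a\rangle$, labeled so that $x<0<y$. Put $t_R=|y/x|$. Then $\log t_R=O(R)$, since it is the difference of the Liouville measures of two fixed boxes.

Compose $j_R$ with the irreducible representation, in a basis where the limit map is $\xi(y)=(1,y,\dots,y^{n-1})$. Conjugate $\Gamma_2$ by the diagonal matrix with entries $t_R^{-i}e^{-3i^2R}$, $0\leq i\leq n-1$. The result is a Hitchin representation $\rho_R$ with $\|\rho_R(\gamma)\|=e^{O(R)}$. Hence a subsequence of $\mu_{\rho_R}/R$ converges to a current $\mu$.

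Put $x_j=a^{-j}x$ and $y_k=a^ky$. Up to factors depending on $j$ alone or $k$ alone, the limit maps of $\rho_R$ satisfy
\[\langle\xi^*(x_j),\xi(y_k)\rangle=\sum_{i=0}^{n-1}\binom{n-1}{i}e^{R(i(j+k)-3i^2)}.\]
Let $\phi(s)=\max_{0\leq i<n}(is-3i^2)$. The $\mu_{\rho_R}/R$-measure of $[x_j,x_{j+1}]\times[y_j,y_{j+1}]$ tends to $\phi(2j)+\phi(2j+2)-2\phi(2j+1)$. This equals $1$ for $j=3i+1$ with $0\leq i\leq n-2$. So $\mu$ charges each of these $n-1$ closed boxes, and it has an $(n-1)$-intersection. Since $\mu\neq0$ and $R\to\infty$, it is a boundary current.
\end{proof}

\subsection{Dual spaces with many cells}
Let $\alpha,\alpha'$ be simple closed geodesics meeting once, and let $T$ be the one-holed torus with geodesic boundary which they fill. Choose a simple closed geodesic $\delta$ which crosses $\del T$, and which has a lift $\tilde\delta$ crossing both members of a crossing pair $a,a'$ of lifts of $\alpha,\alpha'$. To get one, take a simple closed curve crossing $\alpha$ and $\del T$ and twist it many times about $\alpha$. Let $\beta,\beta',T'$ be the images of $\alpha,\alpha',T$ under the $k$th power of the Dehn twist about $\delta$, with $k$ large. Let $\mu_k$ be the sum of the four curves $\alpha,\alpha',\beta,\beta'$, each taken with both orientations and weight $1$.

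\begin{lemma}\label{unbounded}
The current $\mu_k$ is tropical rank $8$. The least number of orbits of cells in an invariant polyhedral structure on $X_{\mu_k}$ tends to infinity with $k$.
\end{lemma}
\begin{proof}
Call a leaf split by $\nu\in X_{\mu_k}$ if its $\nu$-mass lies in $(0,1)$. Split leaves are pairwise incomparable. We claim that they fall into two families, each of which is pairwise crossing.

Since $\mu_k$ is symmetric, $\tau_*\bar\nu\in X_{\mu_k}$ \cite[Section 5.3]{Rei25}. So $\eps=\nu-\tau_*\bar\nu$ is $\tau$-invariant and has total mass zero. By \eqref{incomparable}, every leaf with $\eps>0$ crosses every leaf with $\eps<0$. The split leaves with $\eps>0$ thus all cross a common leaf. Those which cross it in the same direction are incomparable, so they cross each other. The same holds for $\eps<0$. If $g$ is split and $\eps(\{g\})=0$, then $g^{-1}$ is split too, so $g$ crosses all split leaves other than $g^{\pm1}$. This proves the claim.

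Each family contains at most one lift of each of the four simple curves. So there are at most $8$ split leaves, and $X_{\mu_k}$ is a countable union of polytopes of dimension at most $7$. By Lemma \ref{rank}(2), $\rk\mu_k\leq8$.

Use the cells of \cite{Rei25}, on which the masses of the unsplit leaves are fixed. To a $7$-cell associate the lifts of $T$ which contain its split lifts of $\alpha,\alpha'$, and the lifts of $T'$ which contain its split lifts of $\beta,\beta'$. Each of these contains at least two of the eight split leaves, so the collection is determined by any seven of them. Two $7$-cells with a common $6$-face have seven split leaves in common. So the collection is constant on each \emph{gallery}, meaning each class of $7$-cells connected through $6$-faces.

Galleries do not depend on the polyhedral structure. Indeed, interior points of $7$-cells lie in the same gallery if and only if no closed set of dimension at most $5$ separates them, because such a set cannot separate a $7$-cell \cite{HW41}.

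Four pairwise crossing lifts determine a $7$-cell: give mass $1/2$ to both orientations of each, mass $1$ to all leaves below one of these, and mass $0$ to all leaves above one. So it suffices to find many orbits of pairs $(\tilde T,\tilde T')$ which contain four pairwise crossing lifts.

Let $\tilde T$ contain $a$ and $a'$, and let $e,e'$ be its two boundary geodesics crossed by $\tilde\delta$. Suitable lifts of the twists carry $a,a'$ to crossing pairs $b,b'$ which converge to $\tilde\delta$, up to orientation, as $k\to\infty$. Write $\delta$ also for the generator of the stabilizer of $\tilde\delta$. Given $N$, for large $k$ the geodesics $\delta^jb$ and $\delta^jb'$, with $0\leq j\leq N+1$, all cross $a,a',e,e'$. They lie in disjoint lifts $\tilde T'_j$ of $T'$. All but the two outermost of these meet $\del\tilde T$ only in $e$ and $e'$. An element of $\Gamma$ carrying one such pair $(\tilde T,\tilde T'_j)$ to another preserves $e\cup e'$, so it is trivial. This gives $N$ distinct orbits.
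\end{proof}

\end{document}
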